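\documentclass[reqno,11pt]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amssymb}

\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\cc}{\mathbb{C}}
\newcommand{\zz}{\mathbb{Z}}
\newcommand{\dd}{\mathbb{D}}
\newcommand{\cpbar}{\overline{\mathbb{CP}}{}^2}
\DeclareMathOperator{\Int}{int}

\title{Twisted cables and exotic complex curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, diagram-free proof of Hayden's theorem that $\cc^2$ contains
infinitely many exotically knotted pairs of proper holomorphic curves. Our
curves come from 2-cables of a single quasipositive surface, twisted along a
topologically slice knot. The method yields arbitrarily large finite families,
in every finite topological type except the plane.
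\end{abstract}

\maketitle

\section{Introduction}

Call two smooth surfaces in a 4-manifold \emph{exotically knotted} if some
isotopy of ambient homeomorphisms carries one to the other, while no isotopy of
ambient diffeomorphisms does. Orientable examples in the 4-ball were found by
Juh\'asz, Miller, and Zemke \cite{jmz}, and holomorphic ones by Hayden
\cite{h-disks}. Examples in $\cc^2$ are harder to obtain, because the
obstruction has to survive the loss of the boundary. Hayden constructed them in
\cite{h-corks}, and the purpose of this paper is to give a simpler proof of his
theorem.

\subsection{Exotic curves in $\cc^2$}
The first sentence below is the main theorem of \cite{h-corks}. The second is a
by-product of our argument.

\begin{mainthm}\label{thm:main}
The space $\cc^2$ contains infinitely many exotically knotted pairs of properly
embedded, nonsingular holomorphic curves. For every $k$, it contains $k$ such
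curves of which any two are exotically knotted.
\end{mainthm}

The curves in our proof have genus one and two ends. In an appendix, which is
not needed for Theorem~\ref{thm:main}, we recover all the topological types
obtained in \cite{h-corks}.

\begin{mainthm}\label{thm:types}
The curves in Theorem~\ref{thm:main} can be taken homeomorphic to any given
connected, orientable, open surface of finite type other than the plane.
\end{mainthm}

\subsection{From slice disks to complex curves}
Most of the work in \cite{h-corks} concerns one explicit pair of disks, obtained
from the positron cork. Their topological isotopy comes from a classification
theorem of Conway and Powell \cite{cp}. Making them holomorphic takes a long
isotopy of knot diagrams and a long identity in the 5-strand braid group. The
smooth obstruction is read from Stein handle diagrams found by Kirby calculus.

We replace all three steps. Let $P\subset B^4$ be a surface with a coordinate
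$u\in\cc$ on the fibers of its normal bundle. Each map $\varphi\colon P\to S^1$
determines a \emph{2-cable} $\{4u^2=\varphi\}$ of $P$. We fix a quasipositive
punctured torus $P$, and we change $\varphi$ by $m$ full turns across a curve
$\gamma\subset P$. The resulting cables $F_m$ have the following properties.
\begin{enumerate}
\item They are topologically isotopic, because the twisting can be undone across
a topological slice disk for $\gamma$.
\item They are pieces of complex curves, because every thin 2-cable of a
positively braided surface can be made positively braided.
\item For $m\geq2$, a surface of square $-2$ in the double branched cover of
$F_m$ has genus at least $m$. This follows from a blow-up, a Mayer--Vietoris
sequence, and the adjunction inequality.
\end{enumerate}

Several ideas are borrowed. The surface $P$, and the plan of modifying a surface
near a curve that bounds only a topological disk, come from \cite{jmz}, where
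the modification is twist rim surgery. Braiding parallel copies of a surface to
get new symplectic surfaces goes back to Fintushel and Stern \cite{fs}. Related
twists of Seifert surfaces appear in \cite{hkmps}, and satellites of surfaces
with varying companions in \cite{ghkp,bm}. Separating a family by minimal genera
is a standard device; see for example \cite{ay}. From \cite{h-corks} we keep the
use of genus bounds in branched covers and the method of passing to $\cc^2$,
which builds on work of Baader, Kutzschebauch, and Wold \cite{bkw}. No result of
\cite{h-corks} is assumed.

\smallskip
\emph{Organization.} We build the cables and their topological isotopies in
\S\ref{sec:cables}, braid them in \S\ref{sec:braid}, and distinguish them in
\S\ref{sec:ball}. Theorem~\ref{thm:main} is proved in \S\ref{sec:plane} and
Theorem~\ref{thm:types} in the appendix.

\smallskip
\emph{Conventions.} Manifolds are oriented, and corners are rounded when
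convenient. Maps are smooth unless called topological, and embeddings between
4-manifolds preserve orientation. For a properly embedded surface $F$ in a
contractible 4-manifold $W$, we write $\Sigma(W,F)$ for the unique double cover
of $W$ branched along $F$.

\section{From a slice disk to twisted cables}\label{sec:cables}

\subsection{The construction}
Let $A(K,n)\subset S^3$ be the annulus with core $K$ and framing $n$, so that
the positive Hopf band has framing $-1$. A Seifert surface is
\emph{quasipositive} if it is isotopic to a stack of parallel disks joined by
positively half-twisted bands in braid position \cite{r-braided}. Throughout,
$J$ is the untwisted positive Whitehead double of the right-handed trefoil. We
need two facts about it.

\begin{thm}[Freedman; Rudolph]\label{thm:J}\
\begin{enumerate}
\item[(a)] The $0$-framed tubular neighborhood $S^1\times D^2\to S^3$ of $J$
extends to a topological embedding $D^2\times D^2\to B^4$ that meets $S^3$
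nowhere else.
\item[(b)] The annuli $A(J,0)$ and $A(J,1)$ are quasipositive.
\end{enumerate}
\end{thm}

Part (a) holds for all knots of Alexander polynomial one
\cite[9.3 and 11.7B]{fq}. For (b), the annulus $A(K,n)$ is quasipositive
whenever $K$ has a Legendrian representative with $tb\geq n$, and $J$ has one
with $tb=1$ \cite{r-slice}.

Let $V=S^1\times D^2$, with angular coordinate $\theta$ on $S^1$. Form a
punctured torus $P\subset\Int V$ by plumbing a positive Hopf band onto the
annulus $A=S^1\times[-\frac12,\frac12]$ along a spanning arc. Let $\gamma$ be
the core of $A$. Let $\delta$ be the core of the Hopf band, which we place in
the disk $\{\theta=0\}$. These curves form a basis of $H_1(P)$.

For $n\in\{0,1\}$, define a 4-ball
\[
W_n=B^4\cup(V\times[0,1])
\]
by gluing $V\times\{0\}$ to a tubular neighborhood of $J$ with framing $n$. Push
$P\times\{1\}$ down to the level $\frac12$, apart from a collar of its boundary,
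and keep the name $P$ for the result. Thus $P\subset W_n$ is a pushed-in Seifert
surface, namely the plumbing of $A(J,n)$ with a positive Hopf band.

Give $P$ a tubular neighborhood $P\times Q\subset V\times[\frac14,1]$, where
$Q=[-1,1]^2\subset\cc$ has coordinate $u$. Away from the collar,
$\operatorname{Re}u$ is the direction normal to $P$ in $V$, and
$\operatorname{Im}u$ is the direction of $[0,1]$, with
$\operatorname{Im}u=-1$ at level $\frac14$. We call
$B^4\cup(V\times[0,\frac14])$ the \emph{lower ball}.

Let $N=S^1\times[0,1]\subset\Int A$ be a thin neighborhood of $\gamma$ with
coordinates $(\theta,s)$. Fix a smooth function $\chi\colon[0,1]\to[0,1]$ equal
to $0$ near $0$ and to $1$ near $1$. For each integer $m\geq0$, define
$\varphi_m\colon P\to S^1$ and a surface $F_m$ by
\[
\varphi_m=\begin{cases}e^{i(\theta+2\pi m\chi(s))}&\text{on }N,\\
e^{i\theta}&\text{on }P\setminus N,\end{cases}
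\qquad
F_m=\{(p,u)\in P\times Q:4u^2=\varphi_m(p)\}.
\]
For suitable orientations, $\varphi_m$ has degree $1$ on $\gamma$ and degree $m$
on $\delta$. So $F_m$ is a connected double cover of $P$, of genus one with two
boundary circles. The surfaces $F_m$ coincide outside $N\times Q$. Our examples
are the $F_m\subset W_0$; the copies in $W_1$ serve only to distinguish them.

\subsection{Undoing the twist topologically}

\begin{prop}\label{prop:top}
There is an isotopy through homeomorphisms of $W_0$, with compact support in
$\Int W_0$, that carries $F_m$ to $F_0$.
\end{prop}

\begin{proof}
The face $\{\operatorname{Im}u=-1\}$ of $N\times Q$ is a $0$-framed tubular
neighborhood $S^1\times[-1,1]\times[0,1]$ of $J$ in the boundary of the lower
ball. By Theorem~\ref{thm:J}(a), it extends to a topologically embedded
$D^2\times[-1,1]\times[0,1]$ in that ball. Adding $N\times Q$ enlarges the
factor $D^2$ by a collar. We obtain a topological embedding
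\[
B^3\times[0,1]\longrightarrow\Int W_0,\qquad B^3=D^2\times[-1,1],
\]
whose image meets $P\times Q$ exactly in $N\times Q=(S^1\times Q)\times[0,1]$.
Here $S^1\times Q\subset B^3$ is the standard collar of
$\partial D^2\times[-1,1]$.

In these coordinates $F_0$ is $K\times[0,1]$, where
$K=\{4u^2=e^{i\theta}\}\subset\Int B^3$. The surface $F_m$ meets
$B^3\times\{s\}$ in $\tau_s(K)$, where $\tau_s$ rotates $D^2$ through the angle
$-2\pi m\chi(s)$.

The knot $K$ is a $(2,\pm1)$ torus knot, hence an unknot. Choose a compactly
supported isotopy $\psi_t$ of $\Int B^3$, starting at the identity, such that
$\psi_1^{-1}(K)$ is a round circle invariant under all rotations of $D^2$.
Consider the surfaces
\[
\bigcup_{s\in[0,1]}\psi_t\tau_s\psi_t^{-1}(K)\times\{s\},\qquad 0\leq t\leq1.
\]
At $t=0$ this is $F_m$, and at $t=1$ it is $F_0$. Near $s=0$ and $s=1$ it does
not depend on $t$, since $\tau_s$ is the identity there. This smooth isotopy
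extends to an ambient isotopy with compact support in the interior of
$B^3\times[0,1]$. Transport it to $W_0$ and extend by the identity.
\end{proof}

\section{Cables as braided surfaces}\label{sec:braid}

Let $D\subset\cc$ be the closed unit disk and let $\dd=D\times D$, with
coordinates $(z,w)$. A compact, properly embedded surface
$F\subset D\times\Int D$ is \emph{positively braided} if $z\colon F\to D$ is a
branched covering whose branch points are interior, have distinct images, and
are modeled on the complex curve $z=w^2$. After an isotopy, $F$ has the equation
$z-z_0=(w-w_0)^2$ near each branch point $(z_0,w_0)$. A pushed-in quasipositive
Seifert surface is isotopic to a positively braided surface, with a sheet for
each disk and a branch point for each band \cite{r-braided}.

\begin{thm}[{Rudolph \cite{r-alg}, \cite[\S4]{r-braided}}]\label{thm:rudolph}
Every positively braided surface is isotopic, through such surfaces, to the
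intersection of $\dd$ with a nonsingular algebraic curve.
\end{thm}

\begin{lem}\label{lem:braided}
Let $n\in\{0,1\}$. Given finitely many values of $m$, there is a single
identification $W_n\cong\dd$ under which all the corresponding $F_m$ are
positively braided.
\end{lem}

\begin{proof}
By Theorem~\ref{thm:J}(b), the annulus $A(J,n)$ is a stack of disks joined by
positive bands. The cocore of some band is a spanning arc, and after a cyclic
permutation this band is the last one. Repeating it plumbs on a positive Hopf
band along that arc. (The side does not matter, because a half turn of the
annulus about its core exchanges the two sides.) So we may identify $W_n$ with
$\dd$ so that $P$ is positively braided. We may assume that $N$ avoids the
finitely many branch points.

Let $F_m^\epsilon$ be the image of $F_m$ under $(p,u)\mapsto(p,\epsilon u)$, for
small $\epsilon>0$. This scaling extends to an ambient isotopy that is
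independent of $m$. Near a branch point of $P$, the surface $F_m$ consists of
two opposite nonzero sections of the normal bundle, also independent of $m$, and
the $z$-direction is transverse to $P$. By uniqueness of tubular neighborhoods,
we may therefore arrange that $F_m^\epsilon$ consists there of the two
translates
\[
z-z_0=(w-w_0)^2\pm\epsilon .
\]
Each has one branch point of the required kind. On the remaining compact part of
$P$, the map $z$ is a local diffeomorphism. The local sheets of $F_m^\epsilon$
converge to $P$ in the $C^1$ topology as $\epsilon\to0$, so $z$ is a local
diffeomorphism on them too. Hence $F_m^\epsilon$ is positively braided for all
sufficiently small $\epsilon$.
\end{proof}

\section{Distinguishing the cables in the open 4-ball}\label{sec:ball}

For a 4-manifold $X$ and an integer $q\neq0$, let $G_q(X)$ be the least genus of
a closed, connected, embedded surface of self-intersection $q$ in $X$, or
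$\infty$ if there is none. It depends only on $\Int X$, and
$G_q(X)\geq G_q(X')$ whenever $X$ embeds in $X'$. Put
\[
X_m=\Sigma(W_0,F_m).
\]

\begin{prop}\label{prop:genus}
We have $G_{-2}(X_0)=0$, and $m\leq G_{-2}(X_m)<\infty$ for $m\geq2$.
\end{prop}

\subsection{An adjunction inequality}
We use the following form of the Seiberg--Witten adjunction inequality. See
\cite[\S2.4]{gs}, and \cite{os} for the case of negative self-intersection.

\begin{thm}\label{thm:adj}
Let $Z$ be a closed K\"ahler surface with $b^+>1$ and canonical class $K_Z$. Let
$e_1,\dots,e_k$ be the exceptional classes of $Z\#k\cpbar$. Every closed,
connected, embedded surface $S\subset Z\#k\cpbar$ of genus $g\geq1$ satisfies
\[
S\cdot S+|K_Z\cdot S|+\textstyle\sum_i|e_i\cdot S|\leq2g-2.
\]
\end{thm}

\begin{lem}\label{lem:adj}
If $F$ is positively braided, then every closed, connected, embedded surface
$S\subset\Sigma(\dd,F)\#k\cpbar$ of genus $g\geq1$ satisfies
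$S\cdot S+\sum_i|e_i\cdot S|\leq2g-2$.
\end{lem}

\begin{proof}
By Theorem~\ref{thm:rudolph}, we may take $F$ to be cut out transversely in
$\dd$ by a polynomial. A small generic perturbation among polynomials of large
even degree $2d\geq6$ preserves the isotopy class of $F$ and defines a
nonsingular curve of degree $2d$ in $\mathbb{CP}^2$. The double cover $Z$ of
$\mathbb{CP}^2$ branched along this curve is a projective surface with
$b^+=(d-1)(d-2)+1>1$, and it contains $\Sigma(\dd,F)$. Now apply
Theorem~\ref{thm:adj}.
\end{proof}

\subsection{The branched covers}
The spare unit of framing in Theorem~\ref{thm:J}(b) supplies exceptional classes
that detect $m$.

\begin{lem}\label{lem:key}
There is an embedding $X_m\hookrightarrow\Sigma(W_1,F_m)\#2\cpbar$ under which
every class $\alpha\in H_2(X_m)$ with $\alpha\cdot\alpha\neq0$ satisfies
$|e_1\cdot\alpha|\geq m$ and $|e_2\cdot\alpha|\geq m$.
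\end{lem}

\begin{proof}
\emph{The embedding.} Inside $B^4\subset W_1$, take a smaller concentric ball
and the radial annulus joining $J$ to its copy on the smaller sphere. Blow up a
point of this annulus and take the proper transform. This lowers the relative
self-intersection by one, so the framing $1$ at the outer end now extends along
the annulus to the framing $0$ at the inner end. Hence the union of the smaller
ball, a tubular neighborhood of the new annulus, and $V\times[0,1]$ is a copy of
$W_0$ in $W_1\#\cpbar$, containing the same surface $F_m$. Taking double
branched covers gives the embedding.

The exceptional sphere meets this copy of $W_0$ in one normal disk $\Delta$ of
the annulus. This is a meridian disk of a parallel copy of $V$ that separates
$W_0$. So if a 2-chain in $W_0$ has its boundary in $V\times[0,1]$, then its
intersection number with $\Delta$ is, up to sign, the winding number of that
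boundary around $V$.

\emph{The homology of $X_m$.} Let $E$ be the closure of
$W_0\setminus(P\times Q)$. The group $H_1(E)=\zz$ is generated by the meridian
$\mu=\partial Q$. Curves in $P\times\{-i\}$ are null-homologous in $E$, since
they bound in the lower ball. Set
\[
Y=\{(p,u,y)\in P\times Q\times\cc:\ (u+y)(u-y)=\varphi_m(p)/4\}.
\]
This is a double cover of $P\times Q$ branched along $F_m$. Over
$P\times\partial Q$ it splits into the two sheets
$y=\pm u\sqrt{1-\varphi_m/(4u^2)}$, with the principal square root. Gluing a
copy of $E$ to each sheet gives
\[
X_m=E_1\cup Y\cup E_2 .
\]

The space $Y$ is an annulus bundle over $P$, and $(p,\arg(u+y))$ is a homotopy
equivalence $Y\to P\times S^1$. The map $\arg(u+y)$ is homotopic to $\arg u$ on
the first sheet and to $\arg\varphi_m-\arg u$ on the second. So the class
$(a\gamma+b\delta,k)\in H_1(P)\oplus\zz=H_1(Y)$ maps to $k\mu$ in $H_1(E_1)$ and
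to $(a+mb-k)\mu$ in $H_1(E_2)$. In the Mayer--Vietoris sequence
\begin{equation}\label{eq:mv}
H_2(E_1)\oplus H_2(E_2)\to H_2(X_m)\xrightarrow{\ \partial\ }H_1(Y)\to
H_1(E_1)\oplus H_1(E_2)\to H_1(X_m)\to0,
\end{equation}
the image of $\partial$ is therefore generated by $(\delta-m\gamma,0)$.

If $\partial\alpha=0$, then $\alpha\cdot\alpha=0$, because $E_1$ and $E_2$ are
disjoint and each embeds in a ball. So if $\alpha\cdot\alpha\neq0$, then
$\partial\alpha=j(\delta-m\gamma,0)$ with $j\neq0$. A surface representing
$\alpha$ then meets each $E_i$ in a 2-chain whose boundary winds $\pm jm$ times
around $V$. The two exceptional spheres meet $X_m$ in the two lifts of $\Delta$,
one in each $E_i$. Hence $|e_i\cdot\alpha|=|j|m\geq m$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:genus}]
Since $\varphi_0=1$ on $\delta$, the curve $\delta\times\{\frac12\}$ lies on
$F_0$. It bounds a disk whose interior misses $F_0$: take $\delta$ times the
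segment from $\frac12$ to $-i$ in $Q$, and cap off the unknot
$\delta\times\{-i\}$ in the lower ball. A parallel copy of $\delta$ in $P$ gives
a second such disk. The two disks meet only in the lower ball, and their
intersection number is the framing $-1$ of the Hopf band. So the preimage of the
first disk is a sphere of square $-2$ in $X_0$.

By Proposition~\ref{prop:top}, there is an orientation-preserving homeomorphism
$X_0\to X_m$. Thus $X_m$ has a homology class of square $-2$, and $G_{-2}(X_m)$
is finite. If $S\subset X_m$ has square $-2$ and genus $g\geq1$, then
Lemmas~\ref{lem:braided}, \ref{lem:adj}, and \ref{lem:key} give
$-2+2m\leq2g-2$, that is, $g\geq m$. For $m\geq2$ this also rules out spheres,
since adding a trivial handle to a sphere gives a torus.
\end{proof}

\section{Proper holomorphic curves in $\cc^2$}\label{sec:plane}

As in \cite{bkw,h-corks}, we reach $\cc^2$ through a Fatou--Bieberbach domain
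that closely follows the cylinder $\{|z|=1\}$. The following is what we need
from \cite[Theorem~1.1]{glob} (see also \cite[Theorem~2]{bkw}), applied to the
unit disk with $R=2$.

\begin{thm}[Globevnik]\label{thm:glob}
There are domains $\Omega\subset\cc^2$, biholomorphic to $\cc^2$, such that
\[
\Omega\cap\{|w|\leq1\}=\{|z|<\rho(\arg z,w),\ |w|\leq1\},
\]
where the function $\rho$ is as close to $1$ as we wish in the $C^1$ norm.
\end{thm}

\begin{prop}\label{prop:transfer}
Let $S_1,\dots,S_k$ be positively braided surfaces that are related by isotopies
through homeomorphisms with compact support in $\Int\dd$. Then there are a
domain $\Omega$ biholomorphic to $\cc^2$ and properly embedded, nonsingular
holomorphic curves $C_i\subset\Omega$, homeomorphic to $\Int S_i$, with the
following properties. The $C_i$ are isotopic through homeomorphisms of $\Omega$,
and there are embeddings
\begin{equation}\label{eq:sandwich}
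\Int\Sigma(\dd,S_i)\hookrightarrow\Sigma(\Omega,C_i)\hookrightarrow
\Int\Sigma(\dd,S_i)
\end{equation}
whose composite is a homotopy equivalence.
\end{prop}

\begin{proof}
The $S_i$ agree near $\partial\dd$. After a common isotopy, each is
\emph{radial} near $\{|z|=1\}$, meaning that it is a union of segments along
which only $|z|$ varies. Prolong these segments to infinity to get a properly
embedded surface $\widehat S_i\subset\cc^2$ lying in $\{|w|<1\}$.

By Theorem~\ref{thm:rudolph} and isotopy extension, there are smooth isotopies
$H_{i,t}$ of $\cc^2$, starting at the identity, such that
$H_{i,1}(\widehat S_i)$ is holomorphic near $\dd$. We take them to preserve
$\{|z|=1\}$ and to have compact support in $\{|w|<1\}$. Fix $\eta>0$ so small
that $H_{i,1}(\widehat S_i)$ is holomorphic in $\{|z|<1+\eta\}$, that
$\widehat S_i$ is radial in $\{|z|\geq1-2\eta\}$, and that the given topological
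isotopies are supported in $\{|z|<1-\eta\}$.

Choose $\Omega$ as in Theorem~\ref{thm:glob}, and put
$\Omega_{i,t}=H_{i,t}^{-1}(\Omega)$. The $H_{i,t}$ form a compact family of
diffeomorphisms preserving $\{|z|=1\}$. So if $\rho$ is close enough to $1$,
then
\[
\Omega_{i,t}\cap\{|w|\leq1\}=\{|z|<\rho_{i,t}(\arg z,w),\ |w|\leq1\},
\]
where $\rho_{i,t}$ takes values in $(1-\eta,1+\eta)$, is continuous in all
variables including $t$, and equals $\rho$ near $|w|=1$. Define a homeomorphism
$R_{i,t}\colon\Omega\to\Omega_{i,t}$ as follows. For $|w|\leq1$, stretch each
radial segment $[1-\eta,\rho)$ linearly onto $[1-\eta,\rho_{i,t})$, and leave
all other points fixed. Since $\widehat S_i$ is radial along these segments,
$H_{i,t}\circ R_{i,t}$ is an isotopy of $\Omega$ that carries
$\Omega\cap\widehat S_i$ to
\[
C_i=\Omega\cap H_{i,1}(\widehat S_i).
\]
This set is a nonsingular holomorphic curve, closed in $\Omega$. The given
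topological isotopies extend by the identity to $\Omega$ and relate the surfaces
$\Omega\cap\widehat S_i$. Hence the $C_i$ are topologically isotopic.

Finally, $H_{i,1}$ identifies $(\Omega,C_i)$ with the restriction of the pair
$(\cc^2,\widehat S_i)$ to $\Omega_{i,1}$, and
\[
\{|z|<1-\eta,\ |w|<1\}\subset\Omega_{i,1}\subset\cc^2 .
\]
On each of the two outer sets, the pair is diffeomorphic to the interior of
$(\dd,S_i)$. Taking branched covers gives \eqref{eq:sandwich}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Proposition~\ref{prop:genus}, there is an infinite set of integers $m$ on
which $G_{-2}(X_m)$ takes distinct values. Choose any $k$ of them. By
Proposition~\ref{prop:top} and Lemma~\ref{lem:braided}, we may apply
Proposition~\ref{prop:transfer} to the corresponding surfaces $F_m\subset W_0$.
We obtain $k$ topologically isotopic proper holomorphic curves
$C_m\subset\cc^2$, and \eqref{eq:sandwich} shows that
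\[
G_{-2}(\Sigma(\cc^2,C_m))=G_{-2}(X_m).
\]
The left side is invariant under smooth ambient isotopy, so no two of the curves
are smoothly isotopic. Taking $k=2$ and varying the two integers gives
infinitely many pairs, which the same invariant tells apart.
\end{proof}

\appendix
\section{The other topological types}

We recall some standard facts about braid monodromy; see \cite{r-braided}. A
positively braided surface with $d$ sheets is determined by a list of
\emph{bands}, that is, conjugates of the Artin generators $\sigma_i\in B_d$,
with one band for each branch point. Every list occurs. Overall conjugation,
cyclic permutation, and the Hurwitz move $(x,y)\mapsto(y,y^{-1}xy)$ preserve the
isotopy class of the surface. These moves remain valid if we allow cusps
$w^2=z^3$, whose entries are cubes of bands. Appending a band attaches a
2-handle to the double branched cover, and boundary sums of positively braided
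surfaces are positively braided. We abbreviate $\Sigma(\dd,F)$ to $\Sigma(F)$.

\subsection{A punctured torus and an annulus}
Take $n=0$ in the proof of Lemma~\ref{lem:braided}. Over a smaller disk
$D'\subset D$ that omits the last branch value, $P$ restricts to the pushed-in
annulus $A(J,0)$. We may assume that $N$ lies over $\Int D'$ and that the
tubular neighborhood of $P$ restricts to one of this annulus. Its trivialization
is still that of \S\ref{sec:cables}, the one with null-homologous push-offs.

So the part $A_m$ of $F_m$ over $D'$ is the cable obtained by using $A$ in place
of $P$ in \S\ref{sec:cables}. It is an annulus. The proof of
Proposition~\ref{prop:top} applies unchanged, and shows that the $A_m$ are
related by topological isotopies with compact support in $\Int(D'\times D)$. The
sequence \eqref{eq:mv} also applies. It gives $H_1(\Sigma(A_m))=0$, because
$(a,k)\mapsto(k,a-k)$ is onto.

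Let $L_m$ be the list of bands of $A_m$ in $B_d$; it does not change when
$\epsilon$ shrinks. The list of $F_m$ is $(L_m,c,c')$, where $c$ and $c'$ come
from the last band of $P$ and do not depend on $m$. After a fixed conjugation,
$c=\sigma_{d-1}$. Define positively braided surfaces by
\[
T_m\colon\ (L_m,\sigma_{d-1})\ \text{in }B_d,\qquad\quad
A'_m\colon\ (L_m,\ \sigma_d^3\sigma_{d-1}\sigma_d^{-3})\ \text{in }B_{d+1}.
\]
The last band of $P$ joins the two boundary circles of $A$, so $c$ joins those
of $A_m$. Hence $T_m$ is a once-punctured torus. The last band of $A'_m$ joins
the new sheet to $A_m$, so $A'_m$ is an annulus. Each family is obtained from
the $A_m$ by adding fixed pieces away from the support of the topological
isotopies. Therefore any finite subfamily satisfies the hypothesis of
Proposition~\ref{prop:transfer}.

The manifold $\Sigma(T_m)$ has $H_1=0$ and Euler characteristic $3$. Its
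boundary is the double branched cover of a knot, hence a rational homology
sphere. So its intersection form is nondegenerate of rank $2$. For the annuli we
pass to a further cover.

\begin{lem}\label{lem:triple}
The group $H_1(\Sigma(A'_m))$ is cyclic. The manifold $\Sigma(A'_m)$ has a
connected 3-fold cyclic cover, necessarily unique, from which
$\natural^3\,\Sigma(T_m)$ is obtained by attaching one 2-handle.
\end{lem}

\begin{proof}
We obtain $\Sigma(A'_m)$ from $\Sigma(A_m)$ by attaching a 1-handle for the new
sheet and a 2-handle for the new band. This proves the first claim.

Now append to $A'_m$ a cusp with monodromy $\sigma_d^3$. A Hurwitz move and a
cyclic permutation give
\[
(L_m,\ \sigma_d^3\sigma_{d-1}\sigma_d^{-3},\ \sigma_d^3)\sim
(L_m,\ \sigma_d^3,\ \sigma_{d-1})\sim(\sigma_{d-1},\ L_m,\ \sigma_d^3).
\]
The last list describes the boundary sum of $T_m$ with the cuspidal disk
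$w^2=z^3$. The double cover $y^2=w^2-z^3$ branched along this disk is a quotient
$B^4/\zz_3$, via
\[
(w+y,\ w-y,\ z)=(\xi_1^3,\ \xi_2^3,\ \xi_1\xi_2).
\]
So the double cover branched along the whole surface is
$\Sigma(T_m)\,\natural\,(B^4/\zz_3)$. It has the 3-fold cyclic cover
$\natural^3\,\Sigma(T_m)$, branched only at the cone point.

Project this 3-fold cover to $D$ by $z$. Over a subdisk that omits the cusp and
carries $A'_m$, it is a 3-fold cyclic cover of $\Sigma(A'_m)$. Over the rest of
$D$ it is a fibration by surfaces with exactly one critical point, which is the
Lefschetz point $z=\xi_1\xi_2$. Passing a Lefschetz point attaches a 2-handle
\cite[\S8.2]{gs}. Since the result is connected, so is the cover of
$\Sigma(A'_m)$.
\end{proof}

\subsection{Adding genus and ends}

\begin{proof}[Proof of Theorem~\ref{thm:types}]
If the given surface has one end, set $S_m=T_m$ and $\ell=1$. Otherwise, set
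$S_m=A'_m$ and $\ell=3$. Let $M_m$ be the connected $\ell$-fold cyclic cover of
$\Sigma(S_m)$. In both cases, $\natural^\ell X_m$ is obtained from $M_m$ by
attaching 2-handles.

The manifold $M_0$ has a class of some square $q\neq0$. For $\ell=1$ this is
because its form is nondegenerate. For $\ell=3$, Lemma~\ref{lem:triple} shows
that $H_2(M_0)$ maps onto a subgroup of rank at least $5$ in a nondegenerate
lattice of rank $6$, and the form cannot vanish on such a subgroup.

Fix an integer $r>|q|$. Let $\Lambda$ be a pushed-in boundary sum of unknotted
annuli of framing $-r$ and of plumbings of two such annuli, chosen so that the
interior of $S_m\natural\Lambda$ has the given type. (The empty sum is a disk.)
It is quasipositive \cite{r-plumb}. By \cite{ak}, the manifold $\Sigma(\Lambda)$
is simply connected, and its intersection form is a sum of blocks $(-2r)$ and
$\left(\begin{smallmatrix}-2r&1\\1&-2r\end{smallmatrix}\right)$. Every nonzero
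class has square at most $1-2r$, so no class has square $q$.

The unique connected $\ell$-fold cyclic cover of $\Sigma(S_m\natural\Lambda)$ is
the boundary sum $M'_m$ of $M_m$ with $\ell$ copies of $\Sigma(\Lambda)$. The
embedding in Lemma~\ref{lem:key} is the identity over $V\times[0,1]$, so it is
compatible with boundary sums. We get
\[
M'_m\hookrightarrow\natural^\ell\big(X_m\,\natural\,\Sigma(\Lambda)\big)
\hookrightarrow
\Big[\natural^\ell\big(\Sigma(W_1,F_m)\,\natural\,\Sigma(\Lambda)\big)\Big]
\#\,2\ell\,\cpbar .
\]
The manifold in brackets is the double branched cover of a positively braided
surface. A class of square $q$ has a component of nonzero square in some copy of
$X_m$, by the choice of $r$. So Lemmas~\ref{lem:adj} and \ref{lem:key} give
$q+2m\leq2g-2$ for every surface of square $q$ and genus $g\geq1$ in $M'_m$. As
before, this also excludes spheres for large $m$. Thus $G_q(M'_m)\to\infty$.
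Each value is finite, since there is an orientation-preserving homeomorphism
$M'_0\to M'_m$.

Now apply Proposition~\ref{prop:transfer} to finitely many of the surfaces
$S=S_m\natural\Lambda$. If $\ell=1$, we finish as in the proof of
Theorem~\ref{thm:main}. If $\ell=3$, it suffices to arrange that the maps in
\eqref{eq:sandwich} are isomorphisms on $H_1$. Indeed, the double cover branched
along the resulting curve then has a unique connected 3-fold cyclic cover. This
cover lies between two copies of $\Int M'_m$, so $G_q(M'_m)$ is a smooth
invariant of the curve.

To arrange this, first give the surfaces an even number of sheets, by a positive
stabilization if necessary. Let $\Omega'$ be the contractible domain
$\Omega_{i,1}$ attached to $S$ in the proof of
Proposition~\ref{prop:transfer}. Choose $\lambda<1$ with
$\widehat S\subset\{|w|<\lambda\}$, and put
\[
U=\Omega'\cap\{|w|<1\},\qquad U'=\Omega'\cap\{|w|>\lambda\}.
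\]
Then $U$ is contractible and $U\cap U'$ retracts to a circle. By
Mayer--Vietoris, $U'$ is connected and this circle generates $H_1(U')$. The
circle links $\widehat S$ an even number of times, so the double cover is
trivial over $U'$. A second Mayer--Vietoris sequence then shows that $H_1$ of
the double cover of $\Omega'$ is generated by the part over $U$. That part
retracts radially into $\{|z|<1-\eta\}$. So the first map in
\eqref{eq:sandwich} is onto on $H_1$. Since the composite is an isomorphism,
both maps are.
\end{proof}

\end{document}
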